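\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remmark}[theoremm]{Remark}

\newcommand{\M}{\mathcal M^{\mathrm{or}}_{\mathrm{FG}}}
\newcommand{\Mn}{\mathcal M^{\mathrm{or},\le n}_{\mathrm{FG}}}
\newcommand{\Mf}{\mathcal M^{\mathrm{or},<\infty}_{\mathrm{FG}}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sV}{\mathscr V}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\ot}{\otimes}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Sp}{\mathrm{Sp}}
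\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Perfb}{\Perf^{\mathrm b}}

\title[Oriented formal groups and infinite height]{Moduli stack of oriented formal groups\\ and the passage to infinite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry the comparison between $E(n)$-local spectra and sheaves on the moduli stack of oriented formal groups to the top of the height filtration. A perfect complex on the finite height locus extends across infinite height if and only if its rank is bounded, and the perfect complexes on the whole stack are exactly the finite spectra. Equivalently, a compatible tower of dualizable $E(n)$-local spectra is the chromatic tower of a finite spectrum if and only if its Morava $K$-theories have bounded dimension. This holds both at a prime and integrally.
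\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Gre2}, Gregoric filtered the moduli stack of oriented formal groups $\M$ by open substacks $\Mn$, and identified the quasi-coherent sheaves on each of them with $E(n)$-local spectra. This paper is about the union of these substacks. We show that, although this union misses the point of infinite height, the whole $\infty$-category of spectra can be reconstructed from it.

\subsection*{Background on the height filtration and chromatic convergence}

We treat two cases in parallel. Let $\Lambda$ be either $\Z_{(p)}$ or $\Z$. We write $\Sp$ for the $\infty$-category of $\Lambda$-local spectra, $S$ for its unit and $\Sp^\omega$ for its finite objects, and we base-change all stacks to $S$. For $\Lambda=\Z$, both the localization $L_n$ and the substack $\Mn$ impose the bound $n$ on the height at every prime. The known comparison is the following.

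\begin{theoremm}[{\cite[Theorem 2]{Gre2} for $\Z_{(p)}$, \cite[Section 1.2]{BDL} for $\Z$}]\label{old}
For $1\le n<\infty$, the functor $X\mapsto\sO\ot X$ induces a symmetric monoidal equivalence $L_n\Sp\simeq\QCoh(\Mn)$, and $\Gamma(\Mn;\sO\ot X)\simeq L_nX$.
\end{theoremm}

This rests on the Hopkins--Ravenel Smash Product Theorem, in the form given to it by Mathew \cite{Mat}. Balderrama, Davies and Linskens \cite{BDL}, generalizing \cite{MM}, prove an affineness theorem for all stacks of bounded height that are quasi-affine over $\M$, and another for the stacks attached to $\MU$-nilpotent $\E$-rings. Neither applies to $\M$ itself, which is not $0$-affine. Nor do they apply to the \emph{finite height locus}
$$
\Mf:=\varinjlim_n\Mn,\qquad\qquad \QCoh(\Mf)\simeq\varprojlim_nL_n\Sp.
$$
A sheaf on $\Mf$ is thus a sequence $\sF=(X_n)_{n\ge1}$ of $L_n$-local spectra with equivalences $L_nX_{n+1}\simeq X_n$, and its global sections are $\varprojlim_nX_n$.

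The Chromatic Convergence Theorem of Hopkins and Ravenel \cite[Theorem 7.5.7]{Rav92} says that a finite $(p)$-local spectrum is determined by the sheaf it defines on $\Mf$. There are versions for comodules \cite{Goe}, for certain infinite spectra \cite{Bar}, and for sheaves on $\M$ with coherent homotopy \cite[Theorem 3.4.4]{Gre2}. All of these start from an object that is already given at infinite height. We address the corresponding existence question: which sheaves on $\Mf$ come from finite spectra?

\subsection*{Perfect complexes and the main result}

A \emph{perfect complex} on a stack $U$ is a dualizable object of $\QCoh(U)$. These form the $\infty$-category $\Perf(U)$. The \emph{rank} of a perfect complex $\sF=(X_n)$ at a prime $p$ and a height $h\ge1$ is the dimension of its fiber there,
$$
\rk_{p,h}(\sF):=\dim_{K(h)_*}K(h)_*(X_n)\qquad\text{for any }n\ge h.
$$
We say that $\sF$ has \emph{bounded rank} if these numbers have a common bound, for all $h$ and all primes $p$ not invertible in $\Lambda$. The same definition makes sense on $\Mn$, using $h\le n$, and on $\M$, by restriction. We write $\Perfb(U)\subseteq\Perf(U)$ for the full subcategory of perfect complexes of bounded rank.

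\begin{theoremm}[Proposition \ref{perfM}, Theorem \ref{existence}, Corollary \ref{ind}, Proposition \ref{counter}]\label{main}
Let $\Lambda$ be $\Z_{(p)}$ or $\Z$.
\begin{enumerate}[label=(\roman*)]
\item The functor $X\mapsto\sO\ot X$ and restriction are symmetric monoidal equivalences
$$
\Sp^\omega\simeq\Perf(\M)\simeq\Perfb(\Mf).
$$
\item For every $\sF\in\Perfb(\Mf)$, the spectrum $\Gamma(\Mf;\sF)$ is finite, and for every $n$
$$
L_n\Gamma(\Mf;\sF)\simeq\Gamma(\Mn;\sF).
$$
\item Let $U$ be one of $\Mn$, $\Mf$, $\M$. Put $L_U=L_n$ in the first case and $L_U=\mathrm{id}$ in the other two. There is a symmetric monoidal equivalence
$$
L_U\Sp\simeq\Ind(\Perfb(U)).
$$
For $U=\Mn$ the right-hand side is $\QCoh(\Mn)$, and this is Theorem \ref{old}.
\item The bound on the rank cannot be dropped: there is a non-zero perfect complex on $\Mf$ whose global sections vanish. It is not of the form $\sO\ot X$ for any spectrum $X$.
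\end{enumerate}
\end{theoremm}

\begin{proof}[Sketch of proof]
The main point is that every $\sF=(X_n)$ of bounded rank comes from a finite spectrum. By descent, it is enough to find a perfect $\MU$-module whose chromatic tower is $(\MU\ot X_n)_n$. At a prime $p$, the rank is non-decreasing in the height, so it is constant from some height $m$ on. Modulo the Landweber ideal $I_m$, the homotopy of $\sF$ is then a vector bundle on $\Spec(\MU_*/I_m)-V(v_m,v_{m+1},\ldots)$. Such a bundle is defined using finitely many variables, while infinitely many are available to be inverted, and this forces it to be trivial. We lift the resulting extension from $\MU/I_m$ to $\MU$ by a completeness argument, and deduce that the lift is perfect from duality. For $\Lambda=\Z$, an estimate in terms of the number of cells confines the problem to finitely many primes.
\end{proof}

\begin{remmark}
Theorem \ref{old} is an input to the proof, and is not reproved here. Over $\Z_{(p)}$, the full faithfulness of $\Sp^\omega\to\Perf(\Mf)$ is chromatic convergence. The new content is the description of the essential image. In \cite{Gre1}, the $\infty$-category $\Sp$ is recovered as $\mathrm{IndCoh}(\M)$, for a definition of ind-coherent sheaves that makes this a formal consequence of $\sO(\M)\simeq S$; see also \cite[Remark 3.3.6]{Gre2}. Part (iii) gives an intrinsic description, which uses only finite heights.
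\end{remmark}

\begin{remmark}
It is asserted in \cite[Remark 3.4.2]{Gre2} that the global sections functor on $\QCoh(\Mf)$ is fully faithful. Part (iv) shows that it is not even conservative on perfect complexes. Parts (i) and (ii) may be read as a corrected form of that remark. Theorem \ref{old} does not depend on it.
\end{remmark}

\subsection*{Outline of the paper}

\subsubsection*{Section 1}
We identify $\Perf(\M)$ with finite spectra, and reduce the extension problem to one about modules over complex bordism. The methods here are standard. They are Bousfield's convergence theorem \cite{Bou}, and the parity argument from the Hopkins--Ravenel proof of chromatic convergence.

\subsubsection*{Section 2}
We solve the extension problem over $\MU_{(p)}$. The statement about vector bundles used there is an elementary relative of the Babylonian tower theorem of Barth--Van de Ven, Tyurin and Sato \cite{BV,Tyu,Sat}.

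\subsubsection*{Section 3}
We prove Theorem \ref{main} and draw two consequences. The first is a characterization of finite spectra among harmonic ones, that is, among those local with respect to $\bigoplus_{0\le n<\infty}K(n)$.

\begin{theoremm}[Corollary \ref{harmonic}]
A $(p)$-local spectrum $X$ has finite harmonic localization if and only if each Morava $E$-homology $(E_n)_*(X)$ is finitely generated and the dimensions of $K(n)_*(X)$ are bounded.
\end{theoremm}

The second concerns Picard groups. The group $\Pic(L_n\Sp)$ can contain elements other than spheres \cite{HS,GHMR}, but none of them belongs to a compatible family over all heights.

\begin{theoremm}[Corollary \ref{pic}]
The map of Picard spectra $\mathfrak{pic}(\Sp)\to\varprojlim_n\mathfrak{pic}(L_n\Sp)$ is an equivalence, and $\varprojlim_n\Pic(L_n\Sp)\cong\Z$.
\end{theoremm}

\section{Perfect complexes and complex bordism}

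In this section $\Lambda$ is either $\Z_{(p)}$ or $\Z$, and $R:=\MU\ot S$. For an $\E$-ring $A$, we write $\Perf(A)$ for the dualizable, equivalently compact, $A$-modules. Passage to dualizable objects commutes with limits of symmetric monoidal $\infty$-categories. A module is \emph{free} if it is a sum of shifts of the ring.

\subsection{Recollections on chromatic localization}

The localization $L_n$ is smashing for all $n\ge0$, and $L_0$ is rationalization. We put $C_n:=\fib(\mathrm{id}\to L_n)$ and $C_{-1}:=\mathrm{id}$. For $\Lambda=\Z$ and $n\ge0$ we have $C_nX\simeq\bigoplus_pC_n(X_{(p)})$. Besides Theorem \ref{old}, we use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A map of $\E$-rings $A\to B$ is \emph{descendable} if $A$ lies in the thick $\ot$-ideal generated by $B$. In that case $\Mod_A\simeq\Tot\Mod_{B^{\ot_A(\bullet+1)}}$ \cite[Proposition 3.22]{Mat}. The same holds for faithfully flat maps \cite[Corollary D.6.3.3]{SAG}.

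\item\label{F2} For each $n\ge1$ there is a descendable map $L_nS\to E$ with $E$ complex orientable. For $\Lambda=\Z_{(p)}$ one may take the Lubin--Tate spectrum $E_n$ \cite[Theorem 4.18]{Mat}. For $\Lambda=\Z$ see \cite[Section 1.2]{BDL}.

\item\label{F3} Let $\Lambda=\Z_{(p)}$. Then $R_*$ is a polynomial ring over $\Z_{(p)}$ on generators of positive even degree, which may be chosen to include $v_1,v_2,\ldots$. Put $v_0=p$ and $I_n=(v_0,\ldots,v_{n-1})$. For every $R$-module $M$, naturally in $n$,
$$
C_nM\simeq M\ot_R\bigotimes_{i=0}^n\fib(R\to R[v_i^{-1}]).
$$
Equivalently, $L_nM$ is the limit of the localizations $M[\prod_{i\in T}v_i^{-1}]$ over the non-empty subsets $T\subseteq\{0,\ldots,n\}$. See \cite[Section 7.5]{Rav92} and \cite[Section 6]{GM}.
\end{enumerate}

\begin{lemma}\label{descent}
There are symmetric monoidal equivalences, compatible with the functors from $\Sp$,
$$
\QCoh(\M)\simeq\Tot\Mod_{R^{\ot(\bullet+1)}},\qquad L_n\Sp\simeq\Tot\Mod_{L_nR^{\ot(\bullet+1)}}.
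$$
\end{lemma}

\begin{proof}
Let $\MP$ be an $\E$-form of $\Lambda$-local periodic complex bordism. The stack $\M$ is the geometric realization of $\Spec(\MP^{\ot(\bullet+1)})$ \cite{Gre1}, so $\QCoh(\M)\simeq\Tot\Mod_{\MP^{\ot(\bullet+1)}}$. The ring $R\ot\MP$ is free over each factor on a basis containing $1$. Hence $R\to R\ot\MP$ and $\MP\to R\ot\MP$ are descendable, as are their base changes. Totalizing $\Mod_{R^{\ot(a+1)}\ot\MP^{\ot(b+1)}}$ in the two possible orders gives the first equivalence.

The ring $E$ of \ref{F2} is complex orientable, so it is a retract of $E\ot R\simeq E\ot L_nR$. Thus $L_nS\to L_nR$ is descendable, which gives the second equivalence.
\end{proof}

\subsection{Perfect complexes on $\M$}

The next result is an instance of descent for bounded below modules along $S\to\MU$. That principle is well known to experts, and we include a proof of the case we need.

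\begin{prop}\label{perfM}
The functor $\Sp^\omega\to\Perf(\M)\simeq\Tot\Perf(R^{\ot(\bullet+1)})$ is an equivalence.
\end{prop}

\begin{proof}
It is fully faithful because $S\simeq\Tot R^{\ot(\bullet+1)}$ \cite[Theorem 6.5]{Bou}. Its essential image is therefore closed under extensions.

Let $M^\bullet$ be an object of the target. The perfect complex $M^0\ot_RH\Lambda$ is represented by finite free $\Lambda$-modules in degrees $[a,b]$, for some $a\le b$. We argue by induction on $b-a$. As $M^0$ is bounded below, it is $a$-connective, with $\pi_a(M^0)\cong\pi_a(M^0\ot_RH\Lambda)$.

Since $R_*R$ is flat over $R_*$, the cosimplicial group $\pi_*(M^\bullet)$ is the cobar construction on the comodule $\pi_*(M^0)$. Its $s$-th normalized term is $\overline\Gamma{}^{\ot s}\ot_{R_*}\pi_*(M^0)$, where $\overline\Gamma=\ker(R_*R\to R_*)$ lies in degrees $\ge2$. So the fiber of $\Tot_sM^\bullet\to\Tot_{s-1}M^\bullet$ is $(a+s)$-connective, and $\pi_a(\Tot M^\bullet)\cong\pi_a(M^0)$.

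Choose a finite sum $T$ of $a$-spheres and a map $T\to\Tot M^\bullet$ which is surjective on $\pi_a$. If $a=b$, then $\pi_a(M^0)$ is free, and we choose the map to be bijective on $\pi_a$. Let $N^\bullet$ be the cofiber of the adjoint map $R^{\ot(\bullet+1)}\ot T\to M^\bullet$. If $a=b$, then $N^0\ot_RH\Lambda\simeq0$, so $N^\bullet\simeq0$. If $a<b$, then $N^0\ot_RH\Lambda$ has Tor-amplitude in $[a+1,b]$, so $N^\bullet$ is in the essential image by induction. In both cases $M^\bullet$ is in the essential image.
\end{proof}

\subsection{Uniqueness of extensions}

We say that an $R$-module \emph{has at most $c$ cells} if it has a filtration of length $\le c$ whose quotients are shifts of $R$. Part (b) below is the usual ghost lemma argument, cf.\ \cite{Chr}.

\begin{lemma}\label{ghost}
Let $P$ be an $R$-module and $n\ge-1$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ is free, then $C_{n+1}P\to C_nP$ is zero on homotopy groups.
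\item If $P$ has at most $c$ cells, then $C_{n+c}P\to C_nP$ is zero on homotopy groups.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may take $P=R$. At a prime $p$, \ref{F3} identifies $\pi_*(C_nR)$ with $\Sigma^{-n-1}R_*/(v_0^\infty,\ldots,v_n^\infty)$. So for either $\Lambda$ it lies in degrees of the parity of $n+1$, which proves (a).

For (b), take a cofiber sequence $P'\to P\to\Sigma^kR$ in which $P'$ has at most $c-1$ cells. By (a), the image in $\pi_*(C_{n+c-1}P)$ of any class in $\pi_*(C_{n+c}P)$ lifts to $\pi_*(C_{n+c-1}P')$. By induction, the lift dies in $\pi_*(C_nP')$.
\end{proof}

Call a spectrum $Y$ \emph{chromatically complete} if $\varprojlim_nC_nY\simeq0$. Such spectra form a thick subcategory. For an $\E$-ring $A$, consider the symmetric monoidal functor
$$
\rho:\Mod_A\to\varprojlim_n\Mod_{L_nA},\qquad Y\mapsto(L_nY)_n.
$$
We have $\Map(\rho Y',\rho Y)\simeq\Map_A(Y',\varprojlim_nL_nY)$. Hence
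\begin{equation}\label{ff}
\Map_A(Y',Y)\simeq\Map(\rho Y',\rho Y)\quad\text{whenever $Y$ is chromatically complete.}
\end{equation}

\begin{definition}
Let $\sF=(X_n)$ be a perfect complex on $\Mf$. We say that $\sF$ \emph{extends over $R$} if there is a perfect $R$-module $M$ with $\rho(M)\simeq(R\ot X_n)_n$.
\end{definition}

\begin{prop}\label{criterion}
The functor $\Sp^\omega\to\Perf(\Mf)$ is fully faithful. Its essential image consists of the perfect complexes which extend over $R$.
\end{prop}

\begin{proof}
By Lemma \ref{descent} and Proposition \ref{perfM}, the functor is the totalization of the cosimplicial functor
$$
\rho:\Perf(R^{\ot(\bullet+1)})\to\varprojlim_n\Perf(L_nR^{\ot(\bullet+1)}).
$$
Each $R^{\ot(k+1)}$ is a free $R$-module, so it is chromatically complete by Lemma \ref{ghost}(a). The same then holds for all perfect modules over it. By \eqref{ff}, $\rho$ is fully faithful in every cosimplicial degree. Its totalization is therefore fully faithful, and its image consists of the objects whose components all lie in the image of $\rho$. Every component is a base change of the one in degree $0$, so it suffices to check that one.
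\end{proof}

\section{Extending modules across infinite height}

In this section $\Lambda=\Z_{(p)}$, and we abbreviate $\rk_{p,h}$ to $\rk_h$. Our aim is to show that perfect complexes of bounded rank extend over $R$.

For an $R$-module $M$ and $h\ge1$, put $M/I_h:=M\ot_RR/v_0\ot_R\cdots\ot_RR/v_{h-1}$. Multiplication by $v_i$ on $R/v_i$ is null as a map of $R$-modules, since the obstruction lies in an odd homotopy group of $R/v_i$. Hence $v_0,\ldots,v_{h-1}$ act null-homotopically on $M/I_h$, and $\pi_*(M/I_h)$ is a module over $R_*/I_h$.

\subsection{Ranks and local freeness}

Fix $n\ge1$. Let $E=E_n$ be the Lubin--Tate spectrum of the Honda formal group over $\Fp$, with $\pi_0(E)=\Z_p[[u_1,\ldots,u_{n-1}]]$ in the standard parameters, and put $u_0=p$. For $h\le n$ we define $E/I_h$ as above, using $u_0,\ldots,u_{h-1}$. The quotient $E_n/I_n$ is the $2$-periodic form of $K(n)$.

Let $A:=E\ot R$. The ring $A_*$ is flat over both $E_*$ and $R_*$. For $j\le n$, the map
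\begin{equation}\label{cover}
R_*[v_j^{-1}]\to A_*[v_j^{-1}]
\end{equation}
is faithfully flat. Indeed, it is a base change of the cover of the ordinary stack of formal groups of height $\le n$ by $\Spec\pi_0(E)$; see \cite{Nau} or \cite[Proposition 3.2.4]{Gre2}.

\begin{lemma}\label{compare}
Let $X$ be a spectrum and $1\le h\le n$. There is an isomorphism of $A_*$-modules
$$
A_*\ot_{R_*}\pi_*(R/I_h\ot X)\cong A_*\ot_{E_*}\pi_*(E/I_h\ot X).
$$
The generic rank of $\pi_*(E/I_h\ot X)$ over the domain $E_*/I_h$ is $\dim_{K(h)_*}K(h)_*(X)$.
\end{lemma}

\begin{proof}
The two formal group laws over $A_*$ are isomorphic. So for $i<n$, the element $v_i$ is a unit multiple of $u_i$ modulo $(v_0,\ldots,v_{i-1})$. The elements of this ideal act null-homotopically on $E\ot R/I_i$. Taking cofibers, we find by induction that the $A$-modules $E\ot R/I_h$ and $E/I_h\ot R$ are equivalent. Smashing with $X$ and using flatness gives the isomorphism.

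The ring $A_*/I_h$ is non-zero and flat over the domains $R_*/I_h$ and $E_*/I_h$. Inverting the non-zero elements of both gives a non-zero ring, over which the two sides become free. Thus $\pi_*(E_n/I_h\ot X)$ has the same generic rank as $\pi_*(R/I_h\ot X)$. The latter does not depend on $n$, and taking $n=h$ gives the last claim.
\end{proof}

For finite spectra, the inequalities in the next lemma are due to Ravenel \cite[Theorem 2.11]{Rav84}.

\begin{lemma}\label{free}
Let $X$ be a dualizable object of $L_n\Sp$, and let $r_h=\dim_{K(h)_*}K(h)_*(X)$. Then $r_1\le r_2\le\cdots\le r_n<\infty$. If $r_m=r_n$ for some $1\le m\le n$, then $\pi_*(E/I_m\ot X)$ is a finite free $E_*/I_m$-module.
\end{lemma}

\begin{proof}
Let $D_h=\Fp[[u_h,\ldots,u_{n-1}]]$, and let $H_h$ be the sum of $\pi_0$ and $\pi_1$ of $E/I_h\ot X$. This is a finitely generated $D_h$-module, of generic rank $r_h$ by Lemma \ref{compare}. For $h<n$ there is an exact sequence
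$$
0\to H_h/u_hH_h\to H_{h+1}\to\ker(u_h:H_h\to H_h)\to0.
$$
Localize at the prime $(u_h)$, where $D_h$ becomes a discrete valuation ring. Counting lengths gives $r_{h+1}=r_h+2t_h$, where $t_h$ is the number of cyclic torsion summands of $(H_h)_{(u_h)}$. This proves the inequalities.

Suppose that $r_m=r_n$, so that $t_h=0$ for $m\le h<n$. We show by descending induction on $h\ge m$ that $H_h$ is free. For $h=n$ this holds because $D_n$ is a field.

Assume that $H_{h+1}$ is free, and let $T\subseteq H_h$ be the $u_h$-power torsion. Since $u_h$ is injective on $H_h/T$, we have inclusions
$$
T/u_hT\subseteq H_h/u_hH_h\subseteq H_{h+1}.
$$
As $t_h=0$, the module $T/u_hT$ is a torsion $D_{h+1}$-module. It lies in a free module, so it vanishes, and $T=0$ by Nakayama's Lemma. Thus $u_h$ is injective on $H_h$, and $H_h/u_hH_h\cong H_{h+1}$ is free over $D_h/u_h$. It follows that $H_h$ is free over the local ring $D_h$.
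\end{proof}

\begin{prop}\label{locfree}
Let $\sF=(X_n)\in\Perfb(\Mf)$. Then $\rk_h(\sF)$ is constant for $h\ge m$, for some $m\ge1$. For such an $m$ and all $m\le j\le n$, the module $\pi_*(R/I_m\ot X_n)[v_j^{-1}]$ is finitely generated and projective over $(R_*/I_m)[v_j^{-1}]$.
\end{prop}

\begin{proof}
The ranks are bounded, and non-decreasing by Lemma \ref{free}, so $m$ exists. By Lemmas \ref{compare} and \ref{free}, the module in question becomes finite free after base change along the reduction of \eqref{cover} modulo $I_m$. Being finitely generated and projective descends along faithfully flat maps.
\end{proof}

\subsection{Vector bundles in infinitely many variables}

\begin{lemma}\label{bundle}
Let $B$ be a graded polynomial ring over a field, on countably many variables of positive degree. Let $w_1,w_2,\ldots$ be infinitely many distinct variables, and let $W=\bigcup_jD(w_j)\subseteq\Spec B$. Every graded vector bundle $\sV$ of finite rank on $W$ is the restriction of a finite free graded $B$-module.
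\end{lemma}

\begin{proof}
Put $W'=D(w_1)\cup D(w_2)$ and $N=\Gamma(W';\sV)$, a graded $B$-module. For every $j$ we have
$$
N[w_j^{-1}]\cong\Gamma(W'\cap D(w_j);\sV)\cong\Gamma(D(w_j);\sV).
$$
The second isomorphism is clear for $j\le2$. For $j>2$ it holds because $w_1,w_2$ is a regular sequence in $B[w_j^{-1}]$ and $\Gamma(D(w_j);\sV)$ is projective. So $\sV$ is the restriction of $N$, and it remains to show that $N$ is finite free.

Forget the grading for the moment. As $W'$ is quasi-compact and separated, $\sV|_{W'}$ is pulled back from a vector bundle $\sV_0$ on $W'_0=D(w_1)\cup D(w_2)\subseteq\Spec B_0$, where $B_0\subseteq B$ is generated by finitely many of the variables. By flat base change, $N\cong B\ot_{B_0}N_0$ with $N_0=\Gamma(W_0';\sV_0)$. Choose a finitely generated $B_0$-module $Q$ restricting to the dual of $\sV_0$. Since $\Gamma(W'_0;\sO)=B_0$, we get $N_0\cong\mathrm{Hom}_{B_0}(Q,B_0)$, which is finitely generated.

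Now choose $j$ with $w_j\notin B_0$. The map $B_0\to B[w_j^{-1}]$ is faithfully flat, and it takes $N_0$ to the projective module $N[w_j^{-1}]$. Hence $N_0$, and with it $N$, is finitely generated and projective. A finitely generated projective graded module over a connected graded algebra is graded free.
\end{proof}

\subsection{The extension modulo $I_m$}

Fix $\sF=(X_n)\in\Perfb(\Mf)$ and $m$ as in Proposition \ref{locfree}. Put
$$
F_n:=R\ot X_n,\qquad M:=\varprojlim_nF_n.
$$

\begin{prop}\label{modI}
The $R$-module $M/I_m$ is perfect, and $L_nM/I_m\to F_n/I_m$ is an equivalence for all $n\ge m$.
\end{prop}

\begin{proof}
Let $B=R_*/I_m$ and $G_n=F_n/I_m$, so that $M/I_m\simeq\varprojlim_nG_n$. The module $G_n[v_j^{-1}]$ vanishes for $j<m$, and it does not depend on $n\ge j$. By Proposition \ref{locfree}, the homotopy groups of these localizations glue to a graded vector bundle $\sV$ on $W=\bigcup_{j\ge m}D(v_j)\subseteq\Spec B$. By Lemma \ref{bundle}, it is the restriction of a finite free graded $B$-module $N$.

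Let $W_n=D(v_m)\cup\cdots\cup D(v_n)$. Since $G_n$ is $L_n$-local, \ref{F3} gives a \v Cech spectral sequence
$$
E_2^s=\mathrm H^s(W_n;\sV)\Rightarrow\pi_*(G_n),
$$
with finite filtration and natural in $n$. For $n>m$ it has only two non-zero lines, namely $E_2^0=N$ and $E_2^{n-m}$.

The only possible differential is $d_{n-m}$ on $E^0=N$. The corresponding differential for $n+1$ vanishes, as its target is zero. The comparison map is the identity on $N$, so the differential for $n$ vanishes too. We obtain compatible exact sequences
$$
0\to K_n\to\pi_*(G_n)\to N\to0,
$$
where $K_n$ consists of the classes of filtration $n-m$. The map $K_{n+1}\to K_n$ is zero, because $\pi_*(G_n)$ has no non-zero classes of filtration $n+1-m$. By the Milnor sequence, $\pi_*(M/I_m)\cong N$.

This module has a finite resolution by finite free $R_*$-modules, so $M/I_m$ is perfect. By construction, $M/I_m\to G_n$ becomes an equivalence after inverting $v_j$, for each $j\le n$. By \ref{F3} it is an $L_n$-equivalence.
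\end{proof}

\subsection{Lifting the extension}

\begin{lemma}\label{complete}
Let $m\ge1$, and let $Y$ and $Y'$ be $R$-modules such that $Y/I_m$ and $Y'/I_m$ are perfect. Then $Y$ and $Y\ot_RY'$ are chromatically complete.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the thick subcategory of $\Mod_R$ generated by $C_{m-1}R$. We claim that $C_{m-1}Y\in\mathcal T$.

The number $d(Y)=\dim_{\Fp}\pi_*(Y\ot_RH\Fp)$ is finite, since $Y\ot_RH\Fp$ is a summand of $(Y/I_m)\ot_RH\Fp$. We argue by induction on $d(Y)$. Passing to the $I_m$-completion
$$
\widehat Y=\varprojlim_aY/(v_0^a,\ldots,v_{m-1}^a)
$$
changes none of $Y/I_m$, $C_{m-1}Y$ and $d(Y)$. Each term of the limit is a finite extension of non-negative shifts of $Y/I_m$. So $\widehat Y$ is bounded below, and it is $p$-complete.

If $\widehat Y\simeq0$, there is nothing to prove. Otherwise let $\pi_k(\widehat Y)$ be its lowest non-zero homotopy group. It is derived $p$-complete, so
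$$
\pi_k(\widehat Y\ot_RH\Fp)\cong\pi_k(\widehat Y)/p\ne0.
$$
Choose a map $\Sigma^kR\to\widehat Y$ which is non-zero in this group. Its cofiber $Z$ has $Z/I_m$ perfect and $d(Z)=d(Y)-1$. By induction $C_{m-1}Z\in\mathcal T$, and the claim follows.

Since $C_{m-1}R\ot_RC_{m-1}R\simeq C_{m-1}R$, the subcategory $\mathcal T$ is closed under tensor products. So it also contains $C_{m-1}(Y\ot_RY')\simeq C_{m-1}Y\ot_RC_{m-1}Y'$.

Finally, $C_nC_{m-1}\simeq C_n$ for $n\ge m-1$. A module is therefore chromatically complete if and only if its image under $C_{m-1}$ is. By Lemma \ref{ghost}(a), this shows that $C_{m-1}R$ is chromatically complete, and hence so is every object of $\mathcal T$. The lemma follows.
\end{proof}

\begin{theorem}\label{extension}
For $\Lambda=\Z_{(p)}$, every perfect complex of bounded rank on $\Mf$ extends over $R$.
\end{theorem}

\begin{proof}
Keep the notation of Proposition \ref{modI}. We first show that $\rho(M)\simeq(F_n)_n$.

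For $n\ge m$, let $Q_n$ be the cofiber of $L_nM\to F_n$. We have $Q_n/I_m\simeq0$, so $C_{m-1}Q_n\simeq0$ by \ref{F3}. Thus $Q_{n+1}$ is $L_{m-1}$-local, and in particular $L_n$-local. It follows that $Q_{n+1}\to L_nQ_{n+1}\simeq Q_n$ is an equivalence, so the tower $(Q_n)$ is constant. Its limit is the cofiber of the second map in
$$
M\to\varprojlim_nL_nM\to\varprojlim_nF_n=M.
$$
The composite is the identity. The first map is an equivalence by Proposition \ref{modI} and Lemma \ref{complete}. So the second map is an equivalence, and $Q_n\simeq0$ for all $n\ge m$.

It remains to show that $M$ is perfect. The dual $\sF^\vee=(X_n^\vee)$ has the same ranks as $\sF$. By the above, $M'=\varprojlim_nR\ot X_n^\vee$ has $M'/I_m$ perfect, and $\rho(M')$ is dual to $\rho(M)$. By Lemma \ref{complete}, the modules $R$, $M$, $M'$ and $M\ot_RM'$ are chromatically complete. By \eqref{ff}, the coevaluation and evaluation of $\rho(M)$ lift to maps $R\to M\ot_RM'$ and $M'\ot_RM\to R$. The two triangle identities are equations in $\pi_0\Map_R(M,M)$ and $\pi_0\Map_R(M',M')$. They hold after applying $\rho$, so they hold by \eqref{ff}. Thus $M$ is dualizable.
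\end{proof}

\section{The finite height locus of the stack of oriented formal groups}

\subsection{The existence theorem}

Passing from one prime to all primes requires an estimate that depends only on the number of cells, and not on the prime or on the dimensions of the cells.

\begin{lemma}\label{uniform}
Let $P$ be an $\MU_{(p)}$-module with at most $r\ge1$ cells. Suppose that $L_{3r}P\simeq L_{3r}P_0$ for a free module $P_0$ of rank $\le r$. Then $P$ is free.
\end{lemma}

\begin{proof}
Consider the composite $P_0\to L_{3r}P\to L_{2r}P$. The obstruction to lifting a generator of $P_0$ to $P$ lies in the image of $\pi_*(C_{3r}P)\to\pi_*(C_{2r}P)$, which is zero by Lemma \ref{ghost}(b). We obtain an $L_{2r}$-equivalence $P_0\to P$. Its cofiber $Z$ has at most $2r$ cells, and $C_{2r}Z\to Z$ is an equivalence. By Lemma \ref{ghost}(b) this map is also zero on homotopy groups, so $Z\simeq0$.
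\end{proof}

\begin{theorem}\label{existence}
For $\Lambda=\Z_{(p)}$ or $\Z$, the functor $X\mapsto\sO\ot X$ is a symmetric monoidal equivalence $\Sp^\omega\simeq\Perfb(\Mf)$.
\end{theorem}

\begin{proof}
A retract of a spectrum with $c$ cells has all ranks $\le c$, so the functor lands in $\Perfb(\Mf)$. By Proposition \ref{criterion}, we must show that every $\sF=(X_n)$ of bounded rank extends over $R$. For $\Lambda=\Z_{(p)}$ this is Theorem \ref{extension}.

Let $\Lambda=\Z$, and let $r\ge1$ bound the ranks of $\sF$. Put $F_n=\MU\ot X_n$, and let $F_0$ be the common rationalization of the $F_n$. By the case already proved, there are finite $(p)$-local spectra $Y_p$ and compatible equivalences $L_nY_p\simeq(X_n)_{(p)}$. For $h\gg0$ the Atiyah--Hirzebruch spectral sequence for $K(h)_*(Y_p)$ collapses, so $\dim H_*(Y_p;\Fp)\le r$. Hence
$$
M_p:=\MU\ot Y_p\simeq\varprojlim_n(F_n)_{(p)}
$$
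is an $\MU_{(p)}$-module with at most $r$ cells.

\emph{Step 1: almost all $M_p$ are free.} The rational homotopy of $X_{3r}$ is that of any $Y_p$, so it has dimension $\le r$. Choose a sum $T$ of at most $r$ spheres and a rational equivalence $L_{3r}T\to X_{3r}$. Its cofiber is compact in $L_{3r}\Sp$ and rationally trivial, so its identity map is killed by an integer $N\ge1$. Thus
\begin{equation}\label{spread}
L_{3r}T[1/N]\simeq X_{3r}[1/N].
\end{equation}
By Lemma \ref{uniform}, $M_p$ is free for every $p\nmid N$.

\emph{Step 2: extension away from $N$.} Let $H_n$ be the image of $\pi_*(F_{n+1}[1/N])\to\pi_*(F_n[1/N])$, and let $p\nmid N$. By Lemma \ref{ghost}(a), the map $\pi_*(M_p)\to\pi_*(L_nM_p)$ is injective, with the same image as $\pi_*(L_{n+1}M_p)$. So $(H_n)_{(p)}\cong\pi_*(M_p)$, compatibly in $n$. As this holds for all $p\nmid N$, each map $H_{n+1}\to H_n$ is an isomorphism.

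By the Milnor sequence, $M'=\varprojlim_nF_n[1/N]$ has $\pi_*(M')\cong H_n$ for every $n$, and $M'_{(p)}\to M_p$ is an equivalence for $p\nmid N$. By \eqref{spread} and Lemma \ref{ghost}(a), we have $H_{3r-1}\cong\MU_*(T)[1/N]$. Therefore $M'$ is a finite free $\MU[1/N]$-module.

\emph{Step 3: gluing.} Each $F_n$ is the fiber product of $F_n[1/N]$ and $\prod_{p\mid N}(F_n)_{(p)}$ over $\prod_{p\mid N}F_0$. Passing to the limit, $M=\varprojlim_nF_n$ satisfies
$$
M\simeq M'\times_{\prod_{p\mid N}F_0}\prod_{p\mid N}M_p.
$$
The maps from $M'$ and from each $M_p$ to $F_0$ are rationalizations. Localizing this finite limit gives $M[1/N]\simeq M'$, and $M_{(p)}\simeq M_p$ for $p\mid N$. Hence $L_nM\to F_n$ is an equivalence at every prime. Moreover, $M$ becomes perfect over the faithfully flat $\MU$-algebra $\MU[1/N]\times\prod_{p\mid N}\MU_{(p)}$, so it is perfect by \ref{F1}.
\end{proof}

\begin{corollary}\label{ind}
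Parts (i), (ii) and (iii) of Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
Part (i) follows from Proposition \ref{perfM} and Theorem \ref{existence}. For (ii), write $\sF\simeq\sO\ot X$ with $X$ finite. Then $\Gamma(\Mf;\sF)\simeq X$ by full faithfulness, and $\Gamma(\Mn;\sF)\simeq L_nX$ by Theorem \ref{old}.

For $U=\Mf$ or $\M$, part (iii) follows from (i), since $\Sp\simeq\Ind(\Sp^\omega)$. For $U=\Mn$, Theorem \ref{old} identifies $\Perf(U)$ with the thick subcategory generated by the compact generator $L_nS$ of $L_n\Sp$. All of its objects have bounded rank, and its ind-completion is $L_n\Sp\simeq\QCoh(U)$.
\end{proof}

\subsection{Harmonic spectra and Picard groups}

\begin{corollary}\label{harmonic}
For a $(p)$-local spectrum $X$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The harmonic localization of $X$ is a finite $(p)$-local spectrum.
\item Each $(E_n)_*(X)$ is a finitely generated $(E_n)_*$-module, and $\sup_n\dim K(n)_*(X)<\infty$.
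\end{enumerate}
In this case the harmonic localization of $X$ is $\varprojlim_nL_nX$.
\end{corollary}

\begin{proof}
Harmonic localization is an $L_n$-equivalence for all $n$, so (a) implies (b). Assume (b). Since $\pi_0(E_n)$ is a regular local ring, $E_n\ot X$ is a perfect $E_n$-module. By \ref{F1} and \ref{F2}, $L_nX$ is dualizable in $L_n\Sp$. So $(L_nX)_n$ is a perfect complex of bounded rank. By Theorem \ref{main}(ii), $Y=\varprojlim_nL_nX$ is finite, and $X\to Y$ is an $L_n$-equivalence for all $n$. As a limit of $L_n$-local spectra, $Y$ is harmonic.
\end{proof}

\begin{corollary}\label{pic}
We have $\mathfrak{pic}(\Sp)\simeq\varprojlim_n\mathfrak{pic}(L_n\Sp)$ and $\varprojlim_n\Pic(L_n\Sp)\cong\Z$.
\end{corollary}

\begin{proof}
By the K\"unneth formula, an invertible sheaf on $\Mf$ has all ranks equal to $1$. So the first claim follows from Theorem \ref{existence}, since $\mathfrak{pic}$ commutes with limits. By the Milnor sequence, $\Z\cong\Pic(\Sp)$ surjects onto $\varprojlim_n\Pic(L_n\Sp)$. The map is injective because spheres of different dimensions are rationally distinct.
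\end{proof}

\subsection{Perfect complexes of unbounded rank}

We finish with part (iv) of Theorem \ref{main}.

\begin{prop}\label{counter}
There is a non-zero $\sF\in\Perf(\Mf)$ with $\Gamma(\Mf;\sF)\simeq0$. It is not equivalent to $\sO\ot X$ for any spectrum $X$.
\end{prop}

\begin{proof}
Fix a prime $p$ not invertible in $\Lambda$. For each $k\ge2$, choose a finite $(p)$-local spectrum $V_k$ of type $k$ \cite{Mit}. After a shift, there is a map $S_{(p)}\to V_k$ which is non-zero on mod $p$ homology. Let $J_k$ be its fiber. The map $J_k\to S_{(p)}$ is an $L_{k-1}$-equivalence, and it is zero on mod $p$ homology. Put
$$
T_k:=S/p\ot J_2\ot\cdots\ot J_k\qquad(k\ge1).
$$
These are finite $p$-power torsion spectra. Each map $T_{k+1}\to T_k$ is an $L_k$-equivalence, so $\sF=(L_nT_n)_n$ is a perfect complex on $\Mf$. It is non-zero because $L_1(S/p)\not\simeq0$. By cofinality of the diagonal and chromatic convergence,
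$$
\Gamma(\Mf;\sF)\simeq\varprojlim_k\varprojlim_nL_nT_k\simeq\varprojlim_kT_k.
$$
Each map $T_{k+1}\to T_k$ is zero on mod $p$ homology. So the image of $\pi_j(T_{k+s})\to\pi_j(T_k)$ has Adams filtration $\ge s$. The group $\pi_j(T_k)$ is finite and its Adams filtration is separated, so this image vanishes for $s\gg0$. Hence $\varprojlim_kT_k\simeq0$.

Finally, an equivalence $\sO\ot X\to\sF$ would be adjoint to a map $X\to\Gamma(\Mf;\sF)\simeq0$. It would then be null, contradicting $\sF\not\simeq0$.
\end{proof}

\begin{remark}
For $\Lambda=\Z$, the bound on the rank must be uniform in the prime. For each $p$, choose a finite $(p)$-local spectrum $Z_p$ of type $p$. Only finitely many of them survive $L_n$, so $\sO\ot\bigoplus_pZ_p$ is perfect on $\Mf$. Its rank is bounded at each prime separately. It is rationally trivial and non-zero at every prime, so it does not come from a finite spectrum.
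\end{remark}

\end{document}
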